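\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Non-autonomous dynamics of inner functions:\\ the entropy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the metric entropy and the lower entropy of an arbitrary forward composition of centred inner functions $f_n$. The formula needs no assumption on degrees, derivatives or boundary regularity, and for the iterates of one function it reduces to Craizer's theorem. It gives the sharp form of Pommerenke's lower bound, and shows that the metric entropy vanishes exactly when the Ces\`aro means of $|f_n'(0)|$ tend to~$1$. We also prove Shannon--McMillan--Breiman and Brin--Katok theorems for every such composition, and we characterise those with topological entropy zero. These results answer the questions on entropy raised by Evdoridou, Fagella, Rippon and Stallard.
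\end{abstract}

\section{Introduction}

Let $\D$ be the unit disc, $\T$ its boundary and $m$ normalised Lebesgue measure on $\T$. A holomorphic map $f:\D\to\D$ is \emph{inner} if it has a non-tangential limit $f(\zeta)\in\T$ at almost every $\zeta\in\T$, and \emph{centred} if $f(0)=0$. The boundary map of a centred inner function preserves~$m$. In what follows $(f_n)$ is a sequence of centred inner functions, and
\[
F_0=\mathrm{id},\qquad F_n=f_n\circ\cdots\circ f_1,\qquad \la_n=|f_n'(0)|,\qquad \mu_n=1-\la_n .
\]
Boundary orbits $F_n(\zeta)=f_n(F_{n-1}(\zeta))\in\T$ are defined for all $n$ on a set $\Omega\subset\T$ of full measure.

For a finite measurable partition $\xi$ of $\T$, let $\xi_n(\zeta)$ be the cell of $\bigvee_{k=0}^nF_k^{-1}\xi$ that contains $\zeta$, and put
\[
I_n(\xi,\zeta)=-\log m(\xi_n(\zeta)),\qquad H_n(\xi)=\int_\T I_n(\xi,\zeta)\,dm(\zeta).
\]
The \emph{metric entropy} (see \cite{Kawan13,EFRS}) and Pommerenke's \emph{lower entropy} \cite{Pom} are
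\[
h((f_n))=\sup_\xi\limsup_{n\to\infty}\frac{H_n(\xi)}{n+1},\qquad
\underline h((f_n))=\sup_\xi\liminf_{n\to\infty}\frac{H_n(\xi)}{n+1}.
\]
Our normalisation differs from that of \cite{EFRS} by a factor $2\pi$. When $f_n=f$ for all $n$, both quantities equal the Kolmogorov--Sinai entropy $h(f)$.

The autonomous case is completely understood. For a centred holomorphic self-map $f$ of $\D$, put
\[
E(f)=\int_\T\log|f'|\,dm\in[0,\infty].
\]
Here $|f'(\zeta)|$ is the modulus of the angular derivative, taken to be $\infty$ unless $f$ has a unimodular limit and a finite angular derivative at~$\zeta$. In particular, $E(f)=\infty$ if $f$ is not inner. After work of Martin \cite{Martin} on finite Blaschke products and of Fern\'andez \cite{Fern}, Craizer \cite{Craizer} proved the following.

\begin{thm}\label{thm:craizer}
Every centred inner function $f$ satisfies $h(f)=E(f)$.
\end{thm}

For general sequences of inner functions, only lower bounds have been known. Put
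\[
\overline\mu=\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\mu_k,\qquad
\underline\mu=\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\mu_k .
\]
Part (a) of the next result is due to Pommerenke \cite{Pom}, and part (b) to Evdoridou, Fagella, Rippon and Stallard \cite[Theorem~C]{EFRS}.

\begin{thm}\label{thm:known}
\begin{itemize}
\item[(a)] If $\la_n\le\la<1$ for all $n$, then $\underline h((f_n))\ge c(1-\la)$, with $c>0$ absolute.
\item[(b)] If $\la_n\ge a>0$ for all $n$, then $h((f_n))\ge c\,\overline\mu$ and $\underline h((f_n))\ge c\,\underline\mu$, with $c=c(a)>0$.
\end{itemize}
\end{thm}

The authors of \cite{EFRS} ask whether the conditions $\overline\mu>0$ and $\underline\mu>0$ for positive entropy can be weakened, and which conditions force either entropy to vanish. We answer these questions by computing both entropies for every sequence.

The obvious guess is that the entropy is the mean of the numbers $E(f_k)$. Kawan \cite{Kawan15} proved a formula of this kind for uniformly expanding maps with bounded $C^2$ norms, and Gonz\'alez-Tokman and Oldfield \cite{GO} obtained one for stationary random finite Blaschke products that satisfy expansion and integrability conditions. In general, however, the guess is false. Consider
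\begin{equation}\label{eq:example}
f_k(z)=z\,\frac{z^k+\la_k}{1+\la_kz^k},
\end{equation}
with $\la_k^2=1-1/k$. Then $|f_k'(\zeta)|=1+|1+\la_k\zeta^k|^{-2}$ on $\T$, so $E(f_k)\to\log\frac{3+\sqrt5}2$, whereas we shall see that $h((f_n))=0$. The correct formula uses the means
\[
E_r(f)=\int_\T\log\frac{1-|f(r\zeta)|^2}{1-r^2}\,dm(\zeta),\qquad 0<r<1,
\]
which increase to $E(f)$ as $r\to1$. One must average over time first and let $r\to1$ afterwards.

Let $\mathcal X$ be the compact metrisable space of all centred holomorphic self-maps of $\D$, with the topology of locally uniform convergence. Let $\mathcal M$ be the set of weak limit points of the probability measures $\frac1n\sum_{k=1}^n\delta_{f_k}$ on~$\mathcal X$. Our main result is as follows.

\begin{thmA}
For every sequence $(f_n)$ of centred inner functions,
\begin{align*}
h((f_n))&=\lim_{r\to1}\,\limsup_{n\to\infty}\frac1n\sum_{k=1}^nE_r(f_k)=\sup_{\nu\in\mathcal M}\int_{\mathcal X}E\,d\nu,\\
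\underline h((f_n))&=\lim_{r\to1}\,\liminf_{n\to\infty}\frac1n\sum_{k=1}^nE_r(f_k)=\min_{\nu\in\mathcal M}\int_{\mathcal X}E\,d\nu.
\end{align*}
\end{thmA}

Thus the entropies depend only on the asymptotic distribution of the individual maps. For instance, they do not change if the $f_n$ are composed with arbitrary rotations. For a stationary ergodic random sequence, both are almost surely equal to the expectation of $E(f_1)$. The constant sequence gives Theorem~\ref{thm:craizer}, which we do not use, so we also obtain a short proof of that theorem. The failure of the obvious guess reflects the discontinuity of $E$ on $\mathcal X$, a phenomenon studied by Ivrii~\cite{Ivrii}.

From Theorem~A we deduce the following.

\begin{thmB}
Let $(f_n)$ be any sequence of centred inner functions.
\begin{itemize}
\item[(a)] We have $h((f_n))=0$ if and only if $\overline\mu=0$, and $\underline h((f_n))=0$ if and only if $\underline\mu=0$.
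\item[(b)] We have
\[
h((f_n))\ge\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\log\Bigl(1+\sqrt{1-\la_k^2}\,\Bigr),
\]
with equality if all the $f_n$ are Blaschke products of degree at most two.
\item[(c)] We have
\[
h((f_n))\le\limsup_{n\to\infty}\frac1n\sum_{k=1}^nE(f_k),
\]
with equality if the $f_n$ are Blaschke products of bounded degree.
\end{itemize}
Parts (b) and (c) also hold with $\underline h$ and $\liminf$ in place of $h$ and $\limsup$.
\end{thmB}

Part (b) is the best possible form of Theorem~\ref{thm:known}, for each prescribed sequence $(\la_n)$. Apart from part~(a), there is no upper bound in terms of $(\la_n)$: if $\la_n<1$ and $\overline\mu>0$, then Theorem~A shows that the sequence \eqref{eq:example} has infinite metric entropy.

Next, we show that the entropy is seen by almost every orbit. No stationarity is assumed, so the ergodic theorem is not available. For $\zeta\in\Omega$ and $\delta>0$, put
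\[
B_n(\zeta,\delta)=\{\eta\in\Omega:|F_k(\eta)-F_k(\zeta)|<\delta\text{ for }0\le k\le n\}.
\]
The following are analogues of the Shannon--McMillan--Breiman theorem and of the local entropy formula of Brin and Katok \cite{BK}.

\begin{thmC}
Let $(f_n)$ be any sequence of centred inner functions.
\begin{itemize}
\item[(a)] If $\xi$ is a finite partition of $\T$ into arcs, then $I_n(\xi,\zeta)=H_n(\xi)+o(n)$ for almost every~$\zeta$.
\item[(b)] For almost every $\zeta$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac{-\log m(B_n(\zeta,\delta))}n=h((f_n)),\qquad
\lim_{\delta\to0}\liminf_{n\to\infty}\frac{-\log m(B_n(\zeta,\delta))}n=\underline h((f_n)).
\]
\end{itemize}
\end{thmC}

Our last result concerns topological entropy \cite{KS}. A set $S\subset\Omega$ is \emph{$(n,\delta)$-separated} if $\eta\notin B_n(\zeta,\delta)$ for all distinct $\zeta,\eta\in S$. With $N(n,\delta)$ the largest size of such a set,
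\[
\htop((f_n))=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log N(n,\delta).
\]
Our proofs are unaffected if $\Omega$ is replaced by any Borel subset of full measure. It is shown in \cite[Theorem~E]{EFRS} that $\htop=0$ for the maps $z(z+\la_n)/(1+\la_nz)$ when $0<\la_n<1$ and $\sum\mu_n<\infty$. We characterise all sequences with $\htop=0$.

Replacing $f_n(z)$ by $\overline{\beta_n}f_n(\beta_{n-1}z)$, for suitable $\beta_n\in\T$, does not change $\htop$ and allows us to assume that $f_n'(0)\ge0$. Let $\Sigma_n\subset\overline\D$ be the \emph{spectrum} of the inner function $f_n(z)/z$, that is, the closure of its zero set together with the support of its singular measure. We put $\diam\emptyset=0$.

\begin{thmD}
Let $(f_n)$ be any sequence of centred inner functions.
\begin{itemize}
\item[(a)] We have $\htop((f_n))\ge h((f_n))$.
\item[(b)] Suppose that $f_n'(0)\ge0$ for all $n$. Then $\htop((f_n))=0$ if and only if $\overline\mu=0$ and
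\begin{equation}\label{eq:diam}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\diam\left(\Sigma_{k+1}\cup\cdots\cup\Sigma_{k+\ell}\right)=0,\quad\text{for every }\ell\ge1.
\end{equation}
\end{itemize}
\end{thmD}

To illustrate this, take $\la_n\in(0,1)$ and signs $e_n=\pm1$, and let $f_n(z)=z(\la_n+e_nz)/(1+e_n\la_nz)$, so that $\Sigma_n=\{-e_n\la_n\}$. If $e_n\equiv1$, as in \cite{EFRS}, then both $h$ and $\htop$ vanish precisely when $\overline\mu=0$. In particular, the example in \cite{EFRS} has metric entropy zero, which answers another question asked there. If $e_n=(-1)^n$, then $\htop>0$ however fast $\la_n\to1$, while for $e_n=(-1)^{\lfloor\sqrt n\rfloor}$ and $\la_n\to1$ we have $\htop=0$. So $\htop$ is not determined by the asymptotic distribution of the maps. We do not obtain a formula for its positive values.

The proofs have two main ingredients. The first identifies $E_r(f)$ with the information that is lost, on passing from $\zeta$ to $f(\zeta)$, about an observation of $\zeta$ blurred by the Poisson kernel. The second is that the transfer operator of every centred inner function contracts total variation. This is an inequality of Lasota--Yorke type \cite{LY}, but it has no lower order term and needs no inverse branches. For earlier work on these operators in H\"older, Sobolev and weighted Hilbert spaces, see \cite{IU,AN}.

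\begin{rem}
Our upper bounds remain valid, with the same proofs, if the partition varies with time and always consists of at most $q$ arcs. This gives a conformally invariant form of Theorem~A for inner functions that are not centred. Choose automorphisms $M_n$ of $\D$ with $M_n(0)=F_n(z_0)$. The entropy with respect to harmonic measure at $z_0$, with the supremum taken over sequences of partitions into a bounded number of arcs, then equals $h((M_n^{-1}\circ f_n\circ M_{n-1}))$. The role of $\la_n$ is played by the hyperbolic distortion of $f_n$ at $F_{n-1}(z_0)$, which is the quantity used in the study of wandering domains; see \cite{BEFRS}.
\end{rem}

\section{Preliminary results}

For $f\in\mathcal X$, write $\la(f)=|f'(0)|$ and $\mu(f)=1-\la(f)$. Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$ be the Poisson kernel. Integrals are over $\T$ unless stated otherwise.

We need the following facts about Aleksandrov--Clark measures; see \cite[Chapter~9]{CMR} or \cite{Saksman}. If $f$ is a centred inner function and $\alpha\in\T$, then there is a probability measure $\sigma_\alpha$ on $\T$ such that
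\begin{equation}\label{eq:clark}
\int\frac{d\sigma_\alpha(\zeta)}{1-\overline\zeta z}=\frac1{1-\overline\alpha f(z)},\qquad
\int P(z,\zeta)\,d\sigma_\alpha(\zeta)=P(f(z),\alpha),\quad\text{for }z\in\D.
\end{equation}
In particular, $\int\overline\zeta\,d\sigma_\alpha=\overline\alpha f'(0)$. The measure $\sigma_\alpha$ is carried by the set $f^{-1}(\alpha)$ of points where $f$ has non-tangential limit $\alpha$. By Aleksandrov's disintegration theorem, the \emph{transfer operator} $L_fu(\alpha)=\int u\,d\sigma_\alpha$ satisfies
\begin{equation}\label{eq:dual}
\int(L_fu)\,v\,dm=\int u\,(v\circ f)\,dm,
\end{equation}
for bounded Borel functions $u,v$. Hence $L_f$ is a positive contraction of $L^1(m)$ and of $L^\infty(m)$, with $L_f1=1$ and $L_{g\circ f}=L_gL_f$ almost everywhere.

If $g_j$ are centred inner functions, $G_0=\mathrm{id}$, $G_j=g_j\circ\cdots\circ g_1$ and $\chi_j\ge0$ are bounded, then repeated use of \eqref{eq:dual} gives
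\begin{equation}\label{eq:product}
\int\prod_{j=1}^J\chi_j\circ G_{j-1}\,dm\le\prod_{j=1}^J\|L_{g_j}\chi_j\|_\infty .
\end{equation}

For a real function $u$ on $\T$, let $u'$ be its distributional derivative with respect to the angle, and let $\var u$ be the total variation of $u'$. Note that $\|u-\int u\,dm\|_\infty\le\var u$. The identity \eqref{eq:derivative} in the next proof is an analogue, for Clark measures, of the Daletskii--Krein formula of perturbation theory \cite{DK}.

\begin{lem}\label{lem:var}
If $f$ is a centred inner function and $u$ has bounded variation, then
\[
\var(L_fu)\le\bigl(1-\tfrac16\mu(f)\bigr)\var u .
\]
\end{lem}

\begin{proof}
Let $d=d(\zeta,\eta)\in[0,\pi]$ be the arc distance, and put $K(d)=\frac d2\cot\frac d2$, with $K(0)=1$. For a continuous function $\psi$, let $\psi_{\zeta,\eta}$ be its mean over a shortest arc from $\zeta$ to $\eta$, with $\psi_{\zeta,\zeta}=\psi(\zeta)$. Since $K\ge0$ and $K(\pi)=0$, the formula
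\[
T\psi(\alpha)=\iint K(d(\zeta,\eta))\,\psi_{\zeta,\eta}\,d\sigma_\alpha(\zeta)\,d\sigma_\alpha(\eta)
\]
defines a positive operator, bounded in the supremum norm. By \eqref{eq:clark}, $L_f$ preserves trigonometric polynomials, and we claim that for these
\begin{equation}\label{eq:derivative}
(L_fu)'=T(u').
\end{equation}
Indeed, for smooth $u$ and $\zeta\ne\eta$,
\[
K(d)\,(u')_{\zeta,\eta}=\frac i2(\zeta+\eta)\,\frac{u(\zeta)-u(\eta)}{\zeta-\eta}.
\]
If $u(\zeta)=1/(1-\overline\zeta z)$, where $z\in\D$, then this equals
\[
-\frac i2\bigl[(u(\zeta)-1)u(\eta)+u(\zeta)(u(\eta)-1)\bigr],
\]
and by continuity the same expression is valid for $\zeta=\eta$. Thus $T(u')=-iU(U-1)$, where $U(\alpha)=L_fu(\alpha)=1/(1-\overline\alpha f(z))$. Direct differentiation gives $U'=-iU(U-1)$ as well. Comparing powers of $z$ proves \eqref{eq:derivative} for $u=\overline\zeta^{\,k}$, $k\ge0$, and the claim follows by conjugation and linearity.

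Put $\theta=\int T1\,dm$. Every trigonometric polynomial $\psi$ has the form $\int\psi\,dm+u'$, so \eqref{eq:derivative} gives $\int T\psi\,dm=\theta\int\psi\,dm$. This extends to all continuous $\psi$ by density. Hence, for real trigonometric polynomials~$u$,
\[
\int|(L_fu)'|\,dm\le\int T|u'|\,dm=\theta\int|u'|\,dm.
\]
Since $K(d)\le1-d^2/12\le1-|\zeta-\eta|^2/12$ and $\iint|\zeta-\eta|^2\,d\sigma_\alpha\,d\sigma_\alpha=2-2\la(f)^2$, we have $\theta\le1-\frac16(1-\la(f)^2)\le1-\frac16\mu(f)$. For general $u$, apply this to the Fej\'er means of $u$. They converge to $u$ in $L^1$ and have variation at most $\var u$, and variation is lower semicontinuous in~$L^1$.
\end{proof}

Next, for a centred inner function $f$ and $0<r<1$, define
\[
\gamma_{r,f}(\zeta)=\int P(r\eta,\zeta)\log\frac{P(r\eta,\zeta)}{P(f(r\eta),f(\zeta))}\,dm(\eta).
\]
Recall that $P(r\eta,\zeta)=P(r\zeta,\eta)$ is a probability density in each variable.

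\begin{lem}\label{lem:gamma}
We have $\int\gamma_{r,f}\,dm=E_r(f)$. Also, $0\le\gamma_{r,f}\le C_r$ and $\var(L_f\gamma_{r,f})\le C_r$, where $C_r$ depends only on~$r$.
\end{lem}

\begin{proof}
The function $\log P(w,\alpha)=\log(1-|w|^2)-2\log|1-\overline w\alpha|$ is the restriction to $\alpha\in\T$ of a function harmonic on $\overline\D$. Evaluating its Poisson integral at $w$ gives
\begin{equation}\label{eq:PlogP}
\int P(w,\alpha)\log P(w,\alpha)\,dm(\alpha)=-\log(1-|w|^2).
\end{equation}
Hence, by \eqref{eq:clark},
\[
L_f\gamma_{r,f}(\alpha)=-\log(1-r^2)-\int P(f(r\eta),\alpha)\log P(f(r\eta),\alpha)\,dm(\eta).
\]
Integrating in $\alpha$ and using \eqref{eq:PlogP} again gives the identity. The upper bounds hold because $|f(r\eta)|\le r$. Finally, $\int P(f(r\eta),f(\zeta))\,dm(\eta)=1$ by the mean value property, so $\gamma_{r,f}\ge0$ by Jensen's inequality.
\end{proof}

We also use the Julia--Carath\'eodory theorem \cite[Chapter~4]{Shapiro}. For a holomorphic self-map $g$ of $\D$ and $\zeta\in\T$, it states that $(1-|g(r\zeta)|^2)/(1-r^2)\to|g'(\zeta)|\le\infty$ as $r\to1$. When this limit is finite, we have Julia's inequality
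\begin{equation}\label{eq:julia}
P(z,\zeta)\le|g'(\zeta)|\,P(g(z),g(\zeta)),\quad\text{for }z\in\D,
\end{equation}
with equality if $g$ is an automorphism. Parts (a) and (b) below are standard; see \cite{IN} for related estimates.

\begin{lem}\label{lem:E}
\begin{itemize}
\item[(a)] $E_r$ is continuous on $\mathcal X$, and $0\le E_r(f)\le2\mu(f)/(1-r^2)$.
\item[(b)] For $f\in\mathcal X$, $E_r(f)$ increases to $E(f)$ as $r\to1$.
\item[(c)] For $f\in\mathcal X$, $E(f)\ge\log(1+\sqrt{1-\la(f)^2})$, with equality for Blaschke products of degree at most two.
\item[(d)] The set $\mathcal B_d$ of centred Blaschke products of degree at most $d$ is compact, and the restriction of $E$ to $\mathcal B_d$ is finite and continuous.
\end{itemize}
\end{lem}

\begin{proof}
Write $f(z)=zg(z)$ and $\la=\la(f)=|g(0)|$. Then
\begin{equation}\label{eq:fg}
\frac{1-|f(r\zeta)|^2}{1-r^2}=1+r^2\,\frac{1-|g(r\zeta)|^2}{1-r^2}.
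\end{equation}

(a) Continuity is clear. The bounds follow from \eqref{eq:fg}, since $\int|g(r\zeta)|^2\,dm\ge\la^2$.

(b) By the Schwarz--Pick lemma,
\[
\Delta\log\frac{1-|f|^2}{1-|z|^2}=\frac4{(1-|z|^2)^2}-\frac{4|f'|^2}{(1-|f|^2)^2}\ge0,
\]
so $E_r(f)$ is non-decreasing in $r$. Its limit is at least $E(f)$, by Fatou's lemma. If $E(f)<\infty$, then $f$ is inner and \eqref{eq:julia} gives $\gamma_{r,f}\le\log|f'|$, so $E_r(f)\le E(f)$.

(c) We may assume that $E(f)<\infty$ and $\la<1$. Then $g$ is inner, and $|f'|=1+|g'|$ on $\T$ by \eqref{eq:fg}. Put $p=P(g(0),\cdot)$. By \eqref{eq:julia} we have $|g'|\ge1/(p\circ g)$, and by L\"owner's lemma $g$ carries $m$ to $p\,dm$. Hence
\[
E(f)\ge\int p\log(1+1/p)\,dm,
\]
with equality if $g$ is an automorphism. The right-hand side depends only on $\la$. It therefore equals the value of $E$ at $z(z+\la)/(1+\la z)$, which is
\[
\frac1{2\pi}\int_0^{2\pi}\log\frac{2+2\la\cos t}{|1+\la e^{it}|^2}\,dt=\log\bigl(1+\sqrt{1-\la^2}\,\bigr).
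\]

(d) The set $\mathcal B_d$ is the image of $\T\times\overline\D^{\,d-1}$ under the continuous map
\[
(\beta,a_1,\dots,a_{d-1})\mapsto\beta z\prod_j\frac{z-a_j}{1-\overline{a_j}z},
\]
in which a factor with $|a_j|=1$ is constant. So it is enough to prove continuity in these parameters. We have $\log|f'(\zeta)|=\log(1+\sum_jP(a_j,\zeta))$, with $P(a_j,\cdot)=0$ if $|a_j|=1$. These functions converge almost everywhere when the parameters converge, and they are bounded in $L^2(m)$ since $\log(1+x)\le\sqrt x$. Hence their integrals converge.
\end{proof}

\section{Proof of Theorem~A}

We show that $H_n(\xi)$ can be bounded from both sides by sums $\sum_{k=1}^nE_r(f_k)$, up to an error $\eps n+O(1)$ that is uniform over all sequences. We begin with the lower bound, in a pointwise form that is also needed for Theorems~C and~D.

\begin{lem}\label{lem:lower}
Given $r\in(0,1)$ and $\eps>0$, there exists $\delta>0$ such that
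\[
-\log m(B_n(\zeta,\delta))\ge\sum_{k=1}^n\gamma_{r,f_k}(F_{k-1}(\zeta))-\eps n,\quad\text{for }\zeta\in\Omega,\ n\ge1.
\]
\end{lem}

\begin{proof}
Choose $\delta$ so that $P(z,x)\le e^{\eps/2}P(z,x')$ whenever $|z|\le r$, $x,x'\in\T$ and $|x-x'|<\delta$. Put $x_k=F_k(\zeta)$ and $D_k=\{x\in\T:|x-x_k|<\delta\}$. Let $\sigma^k_\alpha$ be the Clark measures of $f_k$, and put $c_k=\sup_{\alpha\in D_k}\sigma_\alpha^k(D_{k-1})$. Applying \eqref{eq:product} to the indicator functions of the sets $D_{k-1}\cap f_k^{-1}(D_k)$ gives $m(B_n(\zeta,\delta))\le c_1\cdots c_n$.

For $|z|=r$ and $\alpha\in D_k$, it follows from \eqref{eq:clark} and Schwarz's lemma that
\[
P(z,x_{k-1})\,\sigma^k_\alpha(D_{k-1})\le e^{\eps/2}P(f_k(z),\alpha)\le e^\eps P(f_k(z),x_k).
\]
Hence
\[
-\log c_k\ge\log\frac{P(r\eta,x_{k-1})}{P(f_k(r\eta),x_k)}-\eps,\quad\text{for every }\eta\in\T.
\]
Integrating against $P(r\eta,x_{k-1})\,dm(\eta)$ gives $-\log c_k\ge\gamma_{r,f_k}(x_{k-1})-\eps$, as required.
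\end{proof}

If the cells of $\xi$ have diameter less than $\delta$, then $\xi_n(\zeta)\subset B_n(\zeta,\delta)$. So Lemmas~\ref{lem:lower} and~\ref{lem:gamma} give
\begin{equation}\label{eq:lower}
H_n(\xi)\ge\sum_{k=1}^nE_r(f_k)-\eps n.
\end{equation}

For the upper bound we work with \emph{partitions of unity}, that is, finite families $v=(v_w)$ of non-negative functions on $\T$ with sum~$1$. Put $\vartheta(t)=-t\log t$ and
\[
S(v)=\sum_w\int\vartheta(v_w)\,dm,\qquad V(v)=\sum_w\var v_w,\qquad L_fv=(L_fv_w).
\]
Also, put $\kappa(r)=(2\pi)^{-2}\int_{-\pi}^\pi|t|\,P(r,e^{it})\,dt$, which tends to $0$ as $r\to1$.

\begin{lem}\label{lem:step}
If $f$ is a centred inner function and $v$ is a partition of unity with $M$ members, then
\[
S(L_fv)-S(v)\le E_r(f)+2\sqrt{M\kappa(r)V(v)},\quad\text{for }0<r<1.
\]
\end{lem}

\begin{proof}
Discard the members that vanish almost everywhere, and define a new partition of unity by
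\[
\tilde v_w(\zeta)=\int v_w(\eta)P(r\eta,\zeta)\,dm(\eta),\quad\text{so that}\quad
L_f\tilde v_w(\alpha)=\int v_w(\eta)P(f(r\eta),\alpha)\,dm(\eta).
\]
For positive functions $a,b$ and a finite measure, Jensen's inequality gives $(\int a)\log(\int a/\int b)\le\int a\log(a/b)$. We apply this with the measure $v_w\,dm$, and with $a=P(r\eta,\zeta)$ and $b=P(f(r\eta),f(\zeta))$. Summing over $w$ gives
\[
\sum_w\tilde v_w(\zeta)\log\frac{\tilde v_w(\zeta)}{L_f\tilde v_w(f(\zeta))}\le\gamma_{r,f}(\zeta).
\]
On integrating, we obtain $S(L_f\tilde v)-S(\tilde v)\le E_r(f)$, by \eqref{eq:dual} and Lemma~\ref{lem:gamma}.

Rotating $v_w$ through an angle $t$ changes it by at most $|t|\var v_w/(2\pi)$ in $L^1(m)$. Hence $\sum_w\|v_w-\tilde v_w\|_1\le\kappa(r)V(v)$. Since $\vartheta$ is concave, $|\vartheta(s)-\vartheta(t)|\le\max\{\vartheta(x),\vartheta(1-x)\}\le\sqrt x$ for $s,t\in[0,1]$, where $x=|s-t|$. The Cauchy--Schwarz inequality now gives $|S(v)-S(\tilde v)|\le\sqrt{M\kappa(r)V(v)}$. The same bound holds for $|S(L_fv)-S(L_f\tilde v)|$, because $L_f$ contracts $L^1$.
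\end{proof}

Now let $\xi=\{A_1,\dots,A_q\}$ be a partition into $q\ge2$ arcs. For a word $w=(w_0,\dots,w_{k-1})$ in the letters $1,\dots,q$, put
\begin{equation}\label{eq:words}
C_w=\bigcap_{i=0}^{k-1}F_i^{-1}(A_{w_i}),\qquad u_w=L_{F_k}\one_{C_w}.
\end{equation}
Thus $u_w(\alpha)$ is the probability of the itinerary $w$, given that the orbit is at $\alpha$ at time~$k$. Let $u^k$ be the partition of unity formed by the $u_w$ with $w$ of length $k$, and let $u^0=(1)$. Let $v^k$ consist of the products $\one_{A_i}u_w$, where $1\le i\le q$ and $w$ has length $k-1$. Then
\begin{equation}\label{eq:recursion}
u^k=L_{f_k}v^k,\qquad S(v^k)=S(u^{k-1}).
\end{equation}

\begin{lem}\label{lem:words}
For $k\ge1$, we have $V(u^k)\le V(v^k)\le2qk$ and $\sum_{|w|=k}\|u_w\|_\infty\le1+2qk$.
\end{lem}

\begin{proof}
For a non-negative function $u$ of bounded variation,
\[
\sum_i\var(\one_{A_i}u)\le\var u+\sum_x\bigl(u(x+)+u(x-)\bigr),
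\]
where $x$ runs over the $q$ endpoints of the arcs. The members of $u^{k-1}$ have sum~$1$, so $V(v^k)\le V(u^{k-1})+2q$. Also, $V(u^k)\le V(v^k)$ by Lemma~\ref{lem:var}, and the first statement follows by induction. The second follows from $\|u_w\|_\infty\le\int u_w\,dm+\var u_w$.
\end{proof}

The last sum in Lemma~\ref{lem:words} is known in universal coding as a Shtarkov sum \cite{Shtarkov}. Its linear growth shows that the endpoint of an orbit carries little information about the itinerary.

\begin{lem}\label{lem:upper}
Given $q\ge2$ and $\eps>0$, there exist $r\in(0,1)$ and $C>0$ such that, for every partition $\xi$ into $q$ arcs and every sequence $(f_n)$,
\[
H_n(\xi)\le\sum_{k=1}^nE_r(f_k)+\eps n+C,\quad\text{for }n\ge1.
\]
\end{lem}

\begin{proof}
Fix $\ell\ge1$. For words $w$ of length $\ell$, put $p_w=m(C_w)=\int u_w\,dm$. Then $H_{\ell-1}(\xi)=\sum_w\vartheta(p_w)$. By Jensen's inequality and Lemma~\ref{lem:words},
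\[
H_{\ell-1}(\xi)-S(u^\ell)\le\sum_{p_w>0}p_w\log\frac{\|u_w\|_\infty}{p_w}\le\log(1+2q\ell).
\]
On the other hand, by \eqref{eq:recursion} and Lemmas~\ref{lem:step} and~\ref{lem:words},
\[
S(u^\ell)=\sum_{k=1}^\ell\bigl(S(L_{f_k}v^k)-S(v^k)\bigr)\le\sum_{k=1}^\ell E_r(f_k)+2\ell\sqrt{2\ell q^{\ell+1}\kappa(r)}.
\]
Choose $\ell$ so that $\log(1+2q\ell)\le\eps\ell/2$, and then $r$ so that the last term is at most $\eps\ell/2$. These choices depend only on $q$ and $\eps$, and they give
\[
H_{\ell-1}(\xi)\le\sum_{k=1}^\ell E_r(f_k)+\eps\ell .
\]
The same estimate applies to each shifted sequence $(f_{j\ell+k})_{k\ge1}$. Split the times $0,\dots,n$ into $\lfloor n/\ell\rfloor$ blocks of length $\ell$ and at most $\ell$ further times. Subadditivity of entropy and invariance of $m$ then give the lemma, with $C=\ell\log q$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The limits as $r\to1$ exist by Lemma~\ref{lem:E}(b). By \eqref{eq:lower}, they are at most $h((f_n))$ and $\underline h((f_n))$, respectively. Conversely, given a finite measurable partition $\xi'$ and $\eps>0$, there is a partition $\xi$ into arcs for which the conditional entropy $H(\xi'\mid\xi)$ is less than~$\eps$. Then $H_n(\xi')\le H_n(\xi)+(n+1)\eps$, and Lemma~\ref{lem:upper} gives the reverse inequalities. This proves the first equality in each line.

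Since $E_r$ is continuous on the compact space $\mathcal X$, the upper and lower limits of $\frac1n\sum_{k=1}^nE_r(f_k)$ are the maximum and minimum of $\int E_r\,d\nu$ over the compact set $\mathcal M$. By monotone convergence,
\[
h((f_n))=\sup_r\max_{\nu\in\mathcal M}\int_{\mathcal X}E_r\,d\nu=\sup_{\nu\in\mathcal M}\int_{\mathcal X}E\,d\nu .
\]
Also, $\underline h((f_n))\le\int E\,d\nu$ for every $\nu\in\mathcal M$. The sets $\{\nu\in\mathcal M:\int E_r\,d\nu\le\underline h((f_n))\}$ are compact and non-empty, and they decrease as $r$ increases. So they have a common element $\nu$, and this satisfies $\int E\,d\nu\le\underline h((f_n))$.
\end{proof}

\section{Proof of Theorem~B}

Theorem~B follows by combining Theorem~A with Lemma~\ref{lem:E}. We give the argument for $h$; the argument for $\underline h$ is the same, with lower limits and minima.

The inequality in part (c) holds because $E_r\le E$. If all the $f_n$ lie in $\mathcal B_d$, then every $\nu\in\mathcal M$ is carried by $\mathcal B_d$, on which $E$ is continuous. Hence $\sup_{\mathcal M}\int E\,d\nu=\limsup\frac1n\sum_{k=1}^nE(f_k)$, which gives equality.

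For part (b), the function $b(f)=\log(1+\sqrt{1-\la(f)^2})$ is continuous on $\mathcal X$ and satisfies $b\le E$. Therefore
\[
h((f_n))\ge\max_{\nu\in\mathcal M}\int_{\mathcal X}b\,d\nu=\limsup_{n\to\infty}\frac1n\sum_{k=1}^nb(f_k).
\]
The case of equality follows from part (c), since $b=E$ on $\mathcal B_2$.

Finally, $b(f)\ge\mu(f)\log2$, so $\overline\mu>0$ implies that $h((f_n))>0$. If $\overline\mu=0$, then $\frac1n\sum_{k=1}^nE_r(f_k)\to0$ for each $r$, by Lemma~\ref{lem:E}(a), so $h((f_n))=0$. This proves part~(a).\qed

\section{Pointwise entropy: proof of Theorem~C}

We first prove a law of large numbers. The sequence need not mix at all, but the observables that concern us are small whenever the maps are close to rotations, and this is enough.

\begin{lem}\label{lem:lln}
Let $g_j$ be centred inner functions, and put $G_j=g_j\circ\cdots\circ g_1$ and $t_j=\mu(g_j)$. Suppose that, for some constant $C$, the functions $\phi_j$ satisfy
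\[
0\le\phi_j\le C,\qquad\var(L_{g_j}\phi_j)\le C,\qquad\int\phi_j\,dm\le Ct_j^{1/3}.
\]
Then $T_J=\sum_{j=1}^J\phi_j\circ G_{j-1}$ satisfies $T_J=\int T_J\,dm+o(J)$ almost everywhere.
\end{lem}

\begin{proof}
For $i<j$, put $\pi_{ij}=\prod_{i<k<j}(1-t_k/6)$. By \eqref{eq:dual} and Lemma~\ref{lem:var}, the covariance of $\phi_i\circ G_{i-1}$ and $\phi_j\circ G_{j-1}$ is
\[
\int\Bigl(L_{g_{j-1}}\cdots L_{g_i}\phi_i-\int\phi_i\,dm\Bigr)\phi_j\,dm\le C^2\pi_{ij}\,t_j^{1/3}.
\]
Now $t^{1/3}\le J^{2/3}t+J^{-1/3}$ for $t\ge0$, and $\sum_{j>i}t_j\pi_{ij}=6\sum_{j>i}(\pi_{ij}-\pi_{i,j+1})\le6$. So the variance of $T_J$ is at most
\[
C^2J+2C^2J\bigl(6J^{2/3}+J^{2/3}\bigr)\le15C^2J^{5/3}.
\]
Chebyshev's inequality and the Borel--Cantelli lemma give the conclusion along the sequence $J=s^4$. It extends to all $J$, since the summands are bounded and $(s+1)^4/s^4\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~C, part~(a)]
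Let $\xi$ consist of $q\ge2$ arcs. Fix $\ell\ge1$, and put $\tau=q^{-\ell}$ and $Q=2+2q\ell$. We group the maps into blocks
\[
g_j=f_{j\ell}\circ\cdots\circ f_{(j-1)\ell+1},
\]
and use the notation $G_j$, $t_j$ of Lemma~\ref{lem:lln}. For words $w$ of length $\ell$, define $C_w^j$ and $u_w^j=L_{g_j}\one_{C^j_w}$ as in \eqref{eq:words}, using the maps of the $j$th block. Put $s_w^j=\|u_w^j\|_\infty+\tau$, so that $\sum_ws_w^j\le Q$ by Lemma~\ref{lem:words}. For $\zeta\in C_w^j$, define
\[
\phi_j(\zeta)=-\log\frac{u_w^j(g_j(\zeta))+\tau}{1+\tau},\qquad\rho_j(\zeta)=-\log s_w^j,
\]
and put $T_J=\sum_{j=1}^J\phi_j\circ G_{j-1}$ and $R_J=\sum_{j=1}^J\rho_j\circ G_{j-1}$.

First we check that Lemma~\ref{lem:lln} applies, with a constant depending only on $q$ and $\ell$. Clearly $0\le\phi_j\le\log(1+1/\tau)$. Also,
\[
L_{g_j}\phi_j=\sum_w\Psi(u_w^j),\quad\text{where }\Psi(x)=x\log\frac{1+\tau}{x+\tau}.
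\]
Since $\Psi$ is Lipschitz on $[0,1]$, the variation bound follows from Lemma~\ref{lem:words}.

To estimate $\int\phi_j\,dm$, let $x_0,\dots,x_\ell$ be the orbit of $x_0\in\T$ under the maps of the $j$th block. For $0\le k<\ell$, the map taking $x_k$ to $x_\ell$ is a centred inner function whose derivative at $0$ has modulus at least $1-t_j$. So there is $\beta_k\in\T$ with
\[
\int|x_k-\beta_kx_\ell|^2\,dm(x_0)\le2t_j.
\]
If $x_k$ and $\beta_kx_\ell$ lie in different arcs of $\xi$, then either $|x_k-\beta_kx_\ell|>t_j^{1/3}$, or $x_k$ is within $t_j^{1/3}$ of an endpoint. This happens on a set of measure at most $(q+2)t_j^{1/3}$. Hence, if $w(\alpha)$ is the word listing the arcs that contain $\beta_0\alpha,\dots,\beta_{\ell-1}\alpha$, then
\[
\int\bigl(1-u^j_{w(\alpha)}(\alpha)\bigr)\,dm(\alpha)\le\ell(q+2)\,t_j^{1/3}.
\]
Since $\Psi(x)\le x(1-x)/\tau$, we have
\[
\sum_w\Psi(u^j_w(\alpha))\le\frac1\tau\Bigl(1-\sum_wu_w^j(\alpha)^2\Bigr)\le\frac2\tau\bigl(1-u^j_{w(\alpha)}(\alpha)\bigr).
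\]
This gives the required bound for $\int\phi_j\,dm$. Therefore
\begin{equation}\label{eq:TJ}
T_J=\int T_J\,dm+o(J)\quad\text{almost everywhere}.
\end{equation}

Next we compare both $I_{J\ell-1}(\xi,\cdot)$ and $T_J$ with $R_J$, by a sandwich argument in the manner of Algoet and Cover \cite{AC}. Put
\[
U_J=I_{J\ell-1}(\xi,\cdot)-R_J,\qquad W_J=T_J-R_J .
\]
By \eqref{eq:product}, the set of points whose itinerary in the first $J$ blocks is $(w^1,\dots,w^J)$ has measure at most $\prod_js^j_{w^j}$. Thus $U_J\ge0$ almost everywhere. Summing over the itineraries of positive measure also gives
\[
\int e^{U_J}\,dm\le\sum_{w^1,\dots,w^J}\prod_{j=1}^Js^j_{w^j}\le Q^J.
\]
Similarly, $\phi_j\ge\rho_j$ almost everywhere, so $W_J\ge0$. Moreover,
\[
L_{g_j}e^{\phi_j-\rho_j}=\sum_w\frac{(1+\tau)s_w^ju_w^j}{u_w^j+\tau}\le2Q,
\]
so $\int e^{W_J}\,dm\le(2Q)^J$ by \eqref{eq:product}.

By Jensen's inequality, the integrals of $U_J$ and $W_J$ lie in $[0,J\log2Q]$. By Markov's inequality and the Borel--Cantelli lemma, at almost every point $U_J$ and $W_J$ lie in $[0,J\log4Q]$ for all large~$J$. Since $I_{J\ell-1}(\xi,\cdot)=T_J+U_J-W_J$, it follows from \eqref{eq:TJ} that, almost everywhere,
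\[
\limsup_{J\to\infty}\frac1J\,|I_{J\ell-1}(\xi,\zeta)-H_{J\ell-1}(\xi)|\le2\log4Q.
\]
Finally, $I_n(\xi,\zeta)$ is non-decreasing in $n$ and $0\le H_{n+1}(\xi)-H_n(\xi)\le\log q$. Hence
\[
\limsup_{n\to\infty}\frac1n\,|I_n(\xi,\zeta)-H_n(\xi)|\le\frac{2\log(8+8q\ell)}\ell\quad\text{almost everywhere}.
\]
Letting $\ell\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~C, part~(b)]
The limits as $\delta\to0$ exist by monotonicity, so it suffices to use countably many values of $\delta$, $r$ and $\eps$. If $\xi$ consists of arcs of diameter less than $\delta$, then part~(a) gives
\[
-\log m(B_n(\zeta,\delta))\le I_n(\xi,\zeta)=H_n(\xi)+o(n)\quad\text{almost everywhere}.
\]
This proves both upper bounds. By Lemmas~\ref{lem:gamma} and~\ref{lem:E}(a), we may apply Lemma~\ref{lem:lln} with $g_j=f_j$ and $\phi_j=\gamma_{r,f_j}$. Together with Lemma~\ref{lem:lower}, this shows that for small $\delta$,
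\[
-\log m(B_n(\zeta,\delta))\ge\sum_{k=1}^nE_r(f_k)-\eps n-o(n)\quad\text{almost everywhere}.
\]
The lower bounds now follow from Theorem~A.
\end{proof}

\section{Topological entropy: proof of Theorem~D}

Part (a) is a quick consequence of Lemma~\ref{lem:lower}. Given $r$ and $\eps$, take $\delta$ as in that lemma. The sets $B_n(s,\delta/2)$, with $s$ in a maximal $(n,\delta/2)$-separated set, cover $\Omega$. Making them disjoint gives a partition with at most $N(n,\delta/2)$ cells, in which the cell of each point $\zeta$ lies in $B_n(\zeta,\delta)$. The entropy of this partition is at most $\log N(n,\delta/2)$, so
\[
\log N(n,\delta/2)\ge\sum_{k=1}^nE_r(f_k)-\eps n,
\]
by Lemmas~\ref{lem:lower} and~\ref{lem:gamma}. Theorem~A then gives $\htop((f_n))\ge h((f_n))$.

For part (b) we need a lemma. Roughly, it says that a map close to the identity moves points very little away from its spectrum, but spreads a small neighbourhood of each point of the spectrum over the whole circle.

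\begin{lem}\label{lem:spectrum}
Let $f$ be a centred inner function with $f'(0)=\la>0$. Put $\mu=1-\la$, and let $\Sigma$ be the spectrum of $f(z)/z$.
\begin{itemize}
\item[(a)] For $\zeta\in\T\setminus\Sigma$, we have $|f(\zeta)-\zeta|\le2\log(1/\la)/\dist(\zeta,\Sigma)$.
\item[(b)] For $y\in\T$ and $a\in\Sigma\cup\{y\}$, we have $\sigma_y(\{\zeta:|\zeta-a|\le3\sqrt\mu\})>0$.
\end{itemize}
\end{lem}

\begin{proof}
If $\Sigma$ is empty, then $f$ is the identity and both statements are trivial. Otherwise $\mu>0$, and we use the canonical factorisation \cite[Chapter~II]{Garnett}
\[
\frac{f(z)}z=\prod_j\frac{|a_j|}{a_j}\,\frac{a_j-z}{1-\overline{a_j}z}\;\exp\Bigl(-\int\frac{t+z}{t-z}\,d\omega(t)\Bigr),\qquad\la=e^{-\omega(\T)}\prod_j|a_j|.
\]

(a) At $\zeta$ all the factors are unimodular. The $j$th Blaschke factor differs from $1$ by at most $2(1-|a_j|)/|\zeta-a_j|$, and the singular factor by at most $2\omega(\T)/\dist(\zeta,\Sigma)$. The estimate follows, since $\sum_j(1-|a_j|)+\omega(\T)\le\log(1/\la)$.

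(b) For $a=y$, use $\int|\zeta-y|^2\,d\sigma_y=2\mu$. If $a\in\Sigma$, then $|a|\ge\la$, so $1-|a|^2\le2\mu$. Also, $a$ is the limit of a sequence in $\D$ along which $f$ tends to $0$, because the singular factor has radial limit $0$ at $\omega$-almost every point. We can therefore find $z\in\D$ with
\[
P(f(z),y)>\tfrac12\quad\text{and}\quad|z-a|+\sqrt{2(1-|z|^2)}<3\sqrt\mu .
\]
By \eqref{eq:clark}, the set where $P(z,\zeta)>\frac12$ has positive $\sigma_y$-measure, and on this set $|\zeta-z|^2<2(1-|z|^2)$.
\end{proof}

In the following proof, the \emph{window} starting at $k$ consists of the maps $f_{k+1},\dots,f_{k+\ell}$ and the times $k,\dots,k+\ell$. We write $\Sigma(k)=\Sigma_{k+1}\cup\cdots\cup\Sigma_{k+\ell}$.

\begin{proof}[Proof of Theorem~D, part~(b)]
Suppose first that $\overline\mu=0$ and that \eqref{eq:diam} holds. Fix $\delta\in(0,1)$ and $\ell\ge1$, and divide $\T$ into $M=\lceil2\pi/\delta\rceil$ equal arcs. Call the window starting at $k$ \emph{quiet} if
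\[
\diam\Sigma(k)\le\delta\quad\text{and}\quad\sum_{i=k+1}^{k+\ell}\log(1/\la_i)\le\tfrac12\delta^2.
\]
By hypothesis, the set of $k$ for which this fails has density zero.

In a quiet window, fix $a\in\Sigma(k)$, or any $a\in\T$ if $\Sigma(k)$ is empty, and consider an orbit $x_k,\dots,x_{k+\ell}$. Suppose that $|x_i-a|\ge3\delta$. By Lemma~\ref{lem:spectrum}(a) and induction on $s$, for $i\le s\le k+\ell$ we have
\[
|x_s-x_i|\le\frac2\delta\sum_{t=i+1}^s\log(1/\la_t)\le\delta\quad\text{and}\quad\dist(x_s,\Sigma(k))\ge\delta.
\]
Label the orbit by the first time $i$ at which $|x_i-a|\ge3\delta$ and by the arc containing $x_i$, with one extra label for orbits that have no such time. There are at most $(\ell+2)M$ labels, and two orbits with the same label are less than $6\delta$ apart throughout the window. In a window that is not quiet, we achieve the same with $M^{\ell+1}$ labels, by recording the arc at every time. Using the windows that start at multiples of $\ell$, we obtain
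\[
\limsup_{n\to\infty}\frac1n\log N(n,6\delta)\le\frac{\log((\ell+2)M)}\ell .
\]
Letting $\ell\to\infty$ and then $\delta\to0$ gives $\htop((f_n))=0$.

Conversely, suppose that $\htop((f_n))=0$. Then $\overline\mu=0$, by part (a) and Theorem~B. Assume that \eqref{eq:diam} fails for some $\ell$. Then there are $\delta\in(0,1)$ and a set $\mathcal K$ of positive upper density such that, for $k\in\mathcal K$,
\[
\diam\Sigma(k)>\delta\quad\text{and}\quad3\sqrt{\mu_i}\le\frac\delta{4\ell},\ \text{ for }k<i\le k+\ell.
\]
By passing to a residue class modulo $\ell$, we may assume that distinct elements of $\mathcal K$ differ by at least~$\ell$.

Let $\sigma^i_y$ be the Clark measures of $f_i$. Put $\Omega_0=\Omega$ and $\Omega_i=\{y:\sigma_y^i(\Omega_{i-1})=1\}$. By \eqref{eq:dual}, these sets have full measure. Each $y\in\Omega_i$ has a preimage under $f_i$ in $\Omega_{i-1}$. If $f_i$ belongs to a window starting in $\mathcal K$, then Lemma~\ref{lem:spectrum}(b) allows us to choose this preimage within $\delta/(4\ell)$ of $y$, or within $\delta/(4\ell)$ of any given point of $\Sigma_i$. All the backward orbits below are chosen in the sets $\Omega_i$.

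Let $k\in\mathcal K$, and take $a\in\Sigma_i$ and $b\in\Sigma_j$ with $k<i\le j\le k+\ell$ and $|a-b|>\delta$. From any $y\in\Omega_{k+\ell}$ we construct two backward orbits through the window. For the first, we choose $x_{i-1}$ within $\delta/(4\ell)$ of $a$. For the second, we choose $x'_{j-1}$ within $\delta/(4\ell)$ of $b$, and then take steps of size at most $\delta/(4\ell)$ back to time $i-1$. The remaining choices are arbitrary. Then
\[
|x_{i-1}-a|\le\delta/4\quad\text{and}\quad|x'_{i-1}-b|\le\delta/4,\quad\text{so}\quad|x_{i-1}-x'_{i-1}|\ge\delta/2 .
\]

Now let $c(n)$ be the number of $k\in\mathcal K$ with $k+\ell\le n$. Pull back one point of $\Omega_n$ to time~$0$, branching in this way in each of these $c(n)$ windows. This produces $2^{c(n)}$ orbits starting in $\Omega$, and any two of them are $\delta/2$ apart at some time in the window where they branched. Hence $N(n,\delta/2)\ge2^{c(n)}$, and
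\[
\htop((f_n))\ge\log2\cdot\limsup_{n\to\infty}\frac{c(n)}n>0.
\]
This contradiction completes the proof of Theorem~D.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} J. Aaronson and M. Nadkarni, \emph{Dynamics of inner functions revisited}, arXiv:2305.15278.

\bibitem{AC} P. H. Algoet and T. M. Cover, \emph{A sandwich proof of the Shannon--McMillan--Breiman theorem}, Ann. Probab. 16 (1988), 899--909.

\bibitem{BEFRS} A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, \emph{Shrinking targets and recurrent behaviour for forward compositions of inner functions}, arXiv:2405.11866.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The Cauchy Transform}, Amer. Math. Soc., 2006.

\bibitem{Craizer} M. Craizer, \emph{Entropy of inner functions}, Israel J. Math. 74 (1991), 129--168.

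\bibitem{DK} Yu. L. Daletskii and S. G. Krein, \emph{Integration and differentiation of functions of Hermitian operators and applications to the theory of perturbations}, Amer. Math. Soc. Transl. (2) 47 (1965), 1--30.

\bibitem{EFRS} V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, \emph{Non-autonomous dynamics of inner functions: mixing and entropy}, arXiv:2609.31476.

\bibitem{Fern} J. L. Fern\'andez, \emph{A note on entropy and inner functions}, Israel J. Math. 53 (1986), 158--162.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GO} C. Gonz\'alez-Tokman and R. Oldfield, \emph{Average measure theoretic entropy for a family of expanding on average random Blaschke products}, arXiv:2505.09948.

\bibitem{Ivrii} O. Ivrii, \emph{Stable convergence of inner functions}, arXiv:1802.05772.

\bibitem{IN} O. Ivrii and A. Nicolau, \emph{Analytic mappings of the unit disk which almost preserve hyperbolic area}, arXiv:2403.02798.

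\bibitem{IU} O. Ivrii and M. Urba\'nski, \emph{Inner functions, composition operators, symbolic dynamics and thermodynamic formalism}, arXiv:2308.16063.

\bibitem{Kawan13} C. Kawan, \emph{Metric entropy of nonautonomous dynamical systems}, Nonauton. Stoch. Dyn. Syst. 1 (2013), 26--52.

\bibitem{Kawan15} C. Kawan, \emph{Expanding and expansive time-dependent dynamics}, Nonlinearity 28 (2015), 669--695.

\bibitem{KS} S. Kolyada and L. Snoha, \emph{Topological entropy of nonautonomous dynamical systems}, Random Comput. Dynam. 4 (1996), 205--233.

\bibitem{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.

\bibitem{Martin} N. F. G. Martin, \emph{On finite Blaschke products whose restrictions to the unit circle are exact endomorphisms}, Bull. London Math. Soc. 15 (1983), 343--348.

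\bibitem{Pom} Ch. Pommerenke, \emph{On ergodic properties of inner functions}, Math. Ann. 256 (1981), 43--50.

\bibitem{Saksman} E. Saksman, \emph{An elementary introduction to Clark measures}, in Topics in Complex Analysis and Operator Theory, Univ. M\'alaga, 2007, 85--136.

\bibitem{Shapiro} J. H. Shapiro, \emph{Composition Operators and Classical Function Theory}, Springer, 1993.

\bibitem{Shtarkov} Yu. M. Shtarkov, \emph{Universal sequential coding of single messages}, Problems Inform. Transmission 23 (1987), 175--186.

\end{thebibliography}

\end{document}
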